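\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\eps}{\varepsilon}
\newcommand{\om}{\omega}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathbb A}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\pa}{\partial}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\dd}{\mathsf d}
\newcommand{\ms}{\mathsf m}
\newcommand{\ang}[1]{\langle #1\rangle}

\title{Random Iteration of Cylinder Maps and diffusion through resonances}
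\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study compositions of independent random maps
\[
(\theta,r)\longmapsto\big(\theta+r+\eps u_\om(\theta,r),\
r+\eps v_\om(\theta,r)+\eps^2w_\om(\theta,r)\big)
\]
of the cylinder $\T\times\R$. The coefficients are smooth, and every rational
value of $r$ may be a resonance. Assuming that the maps have no common periodic
orbit at first order, we prove that $r_{\lfloor t/\eps^2\rfloor}$ converges, as
a process, to a diffusion with explicit scale function and speed measure. This
removes from the theorem of Castej\'on and Kaloshin the restriction to
trigonometric polynomials and the non-degeneracy of the resonant potentials.
It also corrects the limit. If the maps do not preserve area, the drift can
have a pole at every rational number. Depending on one explicit exponent, a
resonance is crossed symmetrically, is never reached, or absorbs the process.

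For area-preserving maps and absolutely continuous initial distributions, no
assumption on periodic orbits is needed. In particular, the vertical central
limit theorem then holds for any two distinct standard maps with smooth kicks
of zero average.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Motivation: Arnold diffusion and random maps}

Arnold's example \cite{Ar} shows that the action of a nearly integrable
Hamiltonian system can change by an amount of order one. Chirikov's experiments
\cite{Ch} suggest that it moves like a diffusion process. One approach to this
picture restricts the flow to a normally hyperbolic invariant lamination, where
the dynamics is a skew product of nearly integrable cylinder maps over a shift.
See \cite{KZZ} for a generalized Arnold example and \cite{GKMR} for the three
body problem. An earlier construction of random walks in nearly integrable
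systems is due to Marco and Sauzin \cite{MS}.

\subsection{Random iteration of cylinder maps: earlier work}

Castej\'on and Kaloshin \cite{CK} proposed the random composition of two nearly
integrable twist maps as a model for such skew products. Their main theorem
states that, after about $\eps^{-2}$ steps, the action is distributed as an
It\^o diffusion. They assume that the kicks are trigonometric polynomials, so
that the resonances are isolated, and that the pendulum at each resonance has
non-degenerate equilibria. They suggest that the first assumption is
unnecessary and that their assumption on common periodic orbits can be weakened.

The revised treatment by Castej\'on, Guardia and Kaloshin \cite{CGK} is the
closest earlier work. It keeps these assumptions and gives the proof away from
resonances. For the resonant zones it refers to a companion paper which, to our
knowledge, has not appeared. The application in \cite{KZZ} is also away from
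resonances.

Near a resonance one meets a randomly perturbed pendulum. Such systems are the
subject of the averaging theory of Freidlin and Wentzell \cite[Ch.~8]{FW}; see
\cite{Ya} for fast oscillating noise. Here, however, the noise may be discrete,
the pendulum may have arbitrarily degenerate equilibria, and the number of
relevant resonances tends to infinity as $\eps\to0$. We need an estimate that
is uniform over all these pendula.

Several of our tools are borrowed. The use of the pendulum energy as a slow
variable in this model comes from \cite{CK}. We use perturbed test functions
\cite{Ku}, Lindeberg's replacement method, and an inequality of Nash \cite{Na}.
For diffusions in continuous time, Barret and von Renesse \cite{BR} derived
averaging principles on graphs from Dirichlet forms, and our use of an energy
estimate at the separatrix is in that spirit.

\subsection{Diffusion processes, scale and speed}

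A continuous increasing function $s$ on an open interval and a locally finite
measure $m$ of full support determine a diffusion $X$ with generator
$\frac{d}{dm}\frac{d}{ds}$; see \cite{IM}. The process $s(X)$ is a local
martingale. By Feller's test, an endpoint $z$ is accessible in finite time if
and only if $s(z)$ is finite and $\int|s(r)-s(z)|\,m(dr)$ converges near $z$.
The equation $dX=b\,dt+\sigma\,dB$ corresponds to
\[
s'=\exp\Big(-\int 2b/\sigma^2\Big),\qquad m(dr)=\frac{2\,dr}{\sigma^2s'}.
\]
This description allows singular drifts. For instance, $\sigma=1$ and
$s'=|r|^{-\alpha}$ with $|\alpha|<1$ give the Bessel process of dimension
$1+\alpha$, with a fair random sign attached to each excursion. Multiplying
$s'$ by a constant on one side of $0$ gives a \emph{skew} process with the same
drift away from $0$. Such processes do arise as limits of regular equations
\cite{PP}. Hence an analysis away from resonances cannot by itself identify the
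limit, even when the drift vanishes there.

\section{The model and statement of the main result}

Let $\A=\T\times\R$, where $\T=\R/\mathbb Z$. Let $u_\om,v_\om,w_\om$ be smooth
functions on $\A$ that depend measurably on a random parameter $\om$. We assume
that each of their derivatives, including that of order zero, is bounded
uniformly in $(\theta,r,\om)$. The case $\om=\pm1$ with equal probabilities is
that of \cite{CK}.

Fix $0<a\le1$ and a filtration $(\cF_n)$. Let $\om_n$ be a copy of $\om$ that
is $\cF_{n+1}$-measurable and independent of $\cF_n$. We consider adapted
sequences $x_n=(\theta_n,r_n)$ such that
\begin{equation}\label{model}
\begin{aligned}
\theta_{n+1}&=\theta_n+r_n+\eps u_{\om_n}(x_n)+O(\eps^{1+a}),\\
r_{n+1}&=r_n+\eps v_{\om_n}(x_n)+\eps^2w_{\om_n}(x_n)+O(\eps^{2+a}).
\end{aligned}
\end{equation}
The remainders are bounded with deterministic constants and are otherwise
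arbitrary. We write $\E_n$ for the expectation given $\cF_n$.

A bar denotes the expectation in $\om$, and $f_k(r)$ is the $k$-th Fourier
coefficient of $f(\cdot,r)$. Put
\[
\tilde v_\om=v_\om-\bar v,\qquad \Lambda=\E\,\tilde v_\om^2,\qquad
\sigma^2(r)=\int_0^1\Lambda(\theta,r)\,d\theta .
\]
For a rational $z=p/q$ in lowest terms, with $q\ge1$, put
\[
[f](\theta)=\frac1q\sum_{j=0}^{q-1}f(\theta+j/q,z).
\]
Our hypotheses are the following.
\begin{itemize}
\item[{\bf[A0]}] (\emph{zero average}) $\int_0^1\bar v(\theta,r)\,d\theta=0$
for all $r$.
\item[{\bf[A1]}] (\emph{positive variance}) $\inf_r\sigma^2(r)>0$.
\item[{\bf[A2]}] (\emph{no common periodic orbits at first order}) For each
rational $z$, the functions $[\bar v]$ and $[\Lambda]$ have no common zero.
\end{itemize}
Since $[\Lambda]=\sigma^2(z)+O(1/q)$, condition [A2] is automatic for large $q$.

We now describe the limit. The mean Jacobian of the maps, without the
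remainders, is $1+\eps D+O(\eps^2)$, where
\[
D=\pa_\theta(\bar u-\bar v)+\pa_r\bar v .
\]
Define
\[
b_0=\int_0^1\Big(\bar w-\bar v\,\pa_r\bar v+\tfrac12\bar vD\Big)d\theta,
\qquad
\alpha_k=\frac{2\operatorname{Im}(\bar v_kD_{-k})}{\pi k\,\sigma^2}
\quad(k\ge1).
\]
The functions $\alpha_k$ and their derivatives decay faster than any power of
$k$. Formally, the drift is
\begin{equation}\label{drift}
b(r)=b_0(r)+\frac{\sigma^2(r)}2\sum_{k\ge1}\alpha_k(r)\,\pi k\cot(\pi kr).
\end{equation}
The precise objects are the speed measure $m(dr)=2\,dr/(\sigma^2s')$ and the
scale density
\begin{equation}\label{scale}
s'(r)=\exp\int_0^r\Big(-\frac{2b_0}{\sigma^2}
+\sum_{k\ge1}\alpha_k'(x)\log|\sin\pi kx|\Big)dx
\ \cdot\prod_{k\ge1}|\sin\pi kr|^{-\alpha_k(r)}.
\end{equation}
The \emph{exponent} of a resonance $z=p/q$ is
\[
\alpha(z)=\sum_{k\ge1,\ q\mid k}\alpha_k(z).
\]
We call $z$ a \emph{barrier} if $\alpha(z)\ge1$ and a \emph{trap} if
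$\alpha(z)\le-1$. These points have bounded denominators, so they are isolated.

On each interval of their complement, $s$ and $m$ define a diffusion
(Appendix~\ref{app:scale}). It never reaches a barrier or infinity. Traps are
accessible, and we declare them absorbing. Call this process $X$.

\begin{thm}\label{main}
Assume {\bf[A0--A2]}. Let $\theta_0$ be arbitrary, and let $r_0\to r_*$ as
$\eps\to0$, where $r_*$ is not a barrier. Then
$(r_{\lfloor t/\eps^2\rfloor})_{t\ge0}$ converges weakly, in the Skorokhod
space, to the diffusion $X$ started at $r_*$.
\end{thm}

If $D=0$, there are no traps or barriers, and $X$ solves
\begin{equation}\label{sde}
dX_t=b_0(X_t)\,dt+\sigma(X_t)\,dB_t .
\end{equation}
For conservative maps we can also dispense with [A2].

\begin{thm}\label{cons}
Let $x_{n+1}=f_{\om_n}(x_n)$, where the $f_\om$ are area-preserving
diffeomorphisms of $\A$ of the form \eqref{model}, with the remainders bounded
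in the $C^1$ norm. Assume only {\bf[A0]} and {\bf[A1]}. If $x_0$ has a fixed
absolutely continuous law, then $(r_{\lfloor t/\eps^2\rfloor})_{t\ge0}$
converges weakly to the solution of \eqref{sde} with $X_0=r_0$.
\end{thm}

For standard maps $b_0=D=0$, and the two theorems give the following.

\begin{cor}[vertical central limit theorem]\label{clt}
Let $v_+\ne v_-$ be smooth functions on $\T$ with zero average. Iterate the maps
$(\theta,r)\mapsto(\theta+r+\eps v_\pm(\theta),\,r+\eps v_\pm(\theta))$, chosen
independently with equal probabilities. Then $r_{\lfloor t/\eps^2\rfloor}-r_0$
converges to a Brownian motion with variance
$\frac t4\int_0^1(v_+-v_-)^2d\theta$. This holds for every absolutely
continuous initial distribution and, under {\bf[A2]}, for every initial point.
\end{cor}

We add some comments.
\begin{itemize}
\item \emph{Comparison of hypotheses.} Conditions [H3] (trigonometric
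polynomials) and [H5] (non-degenerate equilibria) of \cite{CK} are removed.
Condition [A2] is their [H1] for $q=1$. For $q\ge2$ it follows, in their
setting, from their [H4]. On the other hand, we ask for $C^\infty$ rather than
$C^{12}$ coefficients. Uniformity as $|r|\to\infty$ serves only to exclude
escape to infinity.

\item \emph{Traps and barriers occur.} Take $w_\pm=0$ and
\[
v_\pm=\sin2\pi\theta\pm(\cos2\pi\theta+2\cos4\pi\theta),\qquad
u_\pm=v_\pm+\mathsf c\sin2\pi\theta .
\]
Then [A2] holds. For $q=1$ we have $\Lambda>0$ at $\theta=0,\frac12$. For $q=2$
we have $[\Lambda]=\cos^22\pi\theta+4\cos^24\pi\theta>0$, and for $q\ge3$ we
have $[\Lambda]\ge\frac12$. One finds
\[
\sigma^2=\tfrac52,\qquad b(r)=-\tfrac{\pi\mathsf c}2\cot\pi r,\qquad
\alpha(z)=-\tfrac25\mathsf c\quad(z\in\mathbb Z).
\]
For $\mathsf c\ge\frac52$ the limit is absorbed at an integer in finite time.
So, even for trigonometric polynomials, the limit need not be an It\^o diffusion
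with Lipschitz coefficients, as it is taken to be in \cite{CK}.

\item \emph{Exact maps.} If the maps in Theorem~\ref{cons} are exact
symplectic, then $\pa_\theta u_\om=\pa_\theta v_\om-\pa_rv_\om$ and
$\int(w_\om+v_\om\pa_\theta u_\om)\,d\theta=0$. Hence $b_0=\frac12(\sigma^2)'$,
and the generator is $\phi\mapsto\frac12(\sigma^2\phi')'$.

\item \emph{Condition {\rm[A2]} cannot be deleted from Theorem~\ref{main}.} If
two standard maps have kicks with a common zero $\theta_*$, the orbit of
$(\theta_*,0)$ never moves. The pair $\cos2\pi\theta$, $\sin2\pi\theta$
proposed in \cite{CK} violates [A2] at $r=\frac12$. It is covered by
Theorem~\ref{cons}.

\item \emph{What is not proved.} We do not know whether Corollary~\ref{clt}
holds without [A2] for every initial point with irrational $r_0$. We do not
treat orbits that start on a barrier, or remainders that depend on the future
of $(\om_n)$.
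\end{itemize}

\section{Strategy of the proof}

\subsection{Strip decomposition}

Fix a compact interval $I=[r_-,r_+]$ without traps or barriers, and a slightly
larger interval $I^+$ with the same property. Put
\[
N=\lfloor\eps^{-\kappa}\rfloor,\qquad \Delta=N^{-\ell},\qquad \nu=\sqrt\eps .
\]
We choose first $\ell$ large and then $\kappa$ small. The letters $C,c$ denote
positive constants independent of $\eps$ and of the resonance. When they appear
as exponents, they are also independent of $\ell$ and $\kappa$. Thus we may
assume that $N^C\Delta^c\to0$ and $\eps^c\Delta^{-C}\le\Delta$ for the finitely
many exponents that occur. We write
\[
Y\lesssim Z\quad\text{if}\quad |Y|\le CN^CZ .
\]
For a smooth function, the sum of the harmonics of order above $N$ is
$O(\eps^\infty)$, that is, smaller than every power of $\eps$. The estimates
for Theorem~\ref{main} are uniform in the initial point and in the remainders.
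We may therefore apply them after conditioning at a stopping time.

Let $\cR$ be the set of rationals with denominator at most $N$, and let
$\dd(r)$ be the distance from $r$ to $\cR$. Points of $\cR$ are at least
$N^{-2}$ apart. The \emph{resonant strips} are the sets $|r-z|<\Delta$ with
$z\in\cR$. Define $b_N,s_N,m_N$ by keeping only the terms $k\le N$ in
\eqref{drift} and \eqref{scale}, and put
$\cA_N\phi=\frac12\sigma^2\phi''+b_N\phi'$.

\subsection{The martingale problem in each kind of strip}

\begin{prop}[non-resonant region]\label{outer}
Assume {\bf[A0]}. Let $\phi(r)$ have $C^3$ norm at most $C\Delta^{-C}$ on
$\{\dd\ge\Delta/4\}$. On this set there is a function
$\Psi(\theta,r)=\phi(r)+O(\eps\Delta^{-C})$, equal to $\phi$ wherever $\phi$ is
locally constant, such that
\[
\E_n\Psi(x_{n+1})-\Psi(x_n)=\eps^2\big(\cA_N\phi(r_n)+O(\Delta)\big)
\qquad\text{if }\dd(r_n)\ge\Delta/2 .
\]
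\end{prop}

For $z\in\cR\cap I^+$ we write
\[
y=r-z,\qquad \gamma=\tfrac12(1-\alpha(z)).
\]
Since $\alpha(p/q)\to0$ as $q\to\infty$, we have $c\le\gamma\le1-c$.

\begin{prop}[resonant strip]\label{inner}
Assume {\bf[A0--A2]}. Let $|y_0|<\Delta$, and let $\tau$ be the first time that
$|y_n|\ge\Delta$. Then
\[
\eps^2\E\tau\lesssim\Delta^2,\qquad
\E\sgn(y_\tau)-\sgn(y_0)|y_0/\Delta|^{2\gamma}\lesssim\Delta^c .
\]
\end{prop}

The second estimate is the heart of the paper. It excludes skewness, with a
rate that can be summed over all resonances.

\subsection{From the strips to the global diffusion on the line}

Let $\cD(I)$ consist of the functions on $I^+$ of the form
\begin{equation}\label{domain}
\phi(r)=\phi(r_-)+\int_{r_-}^rM\,ds,\qquad M(r)=M(r_-)+\int_{r_-}^rg\,dm,
\qquad g\in C^\infty .
\end{equation}

\begin{prop}\label{key}
Assume {\bf[A0--A2]}, and let $\phi\in\cD(I)$ and $T>0$. Then
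\begin{equation}\label{K}
\E\Big(\phi(r_{\tau'})-\phi(r_\tau)-\eps^2\sum_{\tau\le n<\tau'}g(r_n)\Big)
\longrightarrow0,
\end{equation}
uniformly over stopping times $\tau\le\tau'\le T\eps^{-2}$ such that $r_n\in I$
for $\tau\le n<\tau'$. If $\phi$ vanishes near $r_-$ and we extend $\phi$ and
$g$ by zero to the left, the condition $r_n\le r_+$ is enough. The same holds
with left and right exchanged.
\end{prop}

\begin{proof}
Define $\phi_N$ by \eqref{domain} with $s_N,m_N$ in place of $s,m$. Then
$\cA_N\phi_N=g$ off $\cR$, and $\phi_N\to\phi$ uniformly by
Lemma~\ref{lem:scale}. So it suffices to treat $\phi_N$. On
$\{\dd\ge\Delta/4\}$ we have $|\sin\pi kr|\ge\Delta/2$ for $k\le N$. Hence
$\phi_N$ satisfies the bound required in Proposition~\ref{outer}.

Let $z=p/q\in\cR$ lie within $\Delta$ of $I$, and let $|y|\le2\Delta$. For
$k\le N$ we have $|\sin\pi kr|\ge1/N$ if $q\nmid k$, and
$|\sin\pi kr|=\pi k|y|(1+O(N\Delta))$ if $q\mid k$. Therefore
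\begin{equation}\label{sloc}
s_N(z+y)-s_N(z)=S_z\sgn(y)|y|^{2\gamma}+O(N^C\Delta^{2\gamma+1}),
\qquad S_z^{\pm1}\lesssim1 .
\end{equation}
Also $m_N([z-2\Delta,z+2\Delta])\lesssim\Delta^{2-2\gamma}$. So, for some
$M_z=O(1)$,
\begin{equation}\label{ploc}
\phi_N(z+y)=\phi_N(z)+M_z\big(s_N(z+y)-s_N(z)\big)+O(N^C\Delta^2).
\end{equation}

A \emph{visit} to $z$ begins when $|y_n|\le\Delta/2$ and ends at the next time
when $|y_n|\ge\Delta$. Consider the visits that begin in $[\tau,\tau')$. We
let the last one run to its end. By \eqref{sloc}, \eqref{ploc} and
Proposition~\ref{inner}, this changes the expectation in \eqref{K} by
$O(N^C\Delta^c)$. By the same facts, the conditional expected contribution of
one visit is $\lesssim\Delta^{2\gamma+c}$.

We claim that the expected number of visits to $z$ is
$\lesssim\Delta^{-2\gamma}$. Let $\phi_z$ be $|s_N-s_N(z)|$ multiplied by a
cutoff at scale $N^{-3}$ around $z$. Then $\phi_z\lesssim1$, and
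$\cA_N\phi_z\lesssim1$ off $z$. During each visit $\phi_z$ increases by at
least $cN^{-C}\Delta^{2\gamma}$, by \eqref{sloc}. Between visits, the function
$\Psi$ associated with $\phi_z$ by Proposition~\ref{outer} has mean increments
$\lesssim\eps^2$. Switching between $\phi_z$ and $\Psi$ costs
$O(\eps\Delta^{-C})$ per visit, which is much less than the gain. Summing the
increments proves the claim.

There are $O(N^2)$ resonances, so all visits together contribute
$O(N^C\Delta^c)$. Between visits we apply Proposition~\ref{outer} to $\phi_N$.
These steps contribute $O(\Delta)$, and the switches contribute
$O(\eps\Delta^{-C})$ in total. This proves \eqref{K}. In the one-sided case
$\phi_N$ vanishes near each $r\le r_-$, so steps made there between visits
contribute nothing.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We first show that traps hold the discrete process. Let $z$ be a trap, and let
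$\varrho$ be so small that $[z-\varrho,z+\varrho]$ contains no other trap or
barrier. By Lemma~\ref{lem:scale}, $s(z+)$ is finite and
$m((z,z+\varrho/2))=\infty$. So for every $\delta>0$ there is a smooth $g$,
supported in $(z,z+\varrho/2)$, with $0\le g\le\delta$ and $\int g\,dm=1$.

Define $\phi$ by \eqref{domain}, with $\phi=0$ to the left of the support of
$g$. Then $0\le\phi\le s-s(z+)$ to the right of $z$, and
$\phi(z+\varrho)\ge s(z+\varrho)-s(z+\varrho/2)$. Apply the one-sided form of
\eqref{K} and let $\delta\to0$. Uniformly in $r_0\le z+\varrho'$, we get
\begin{equation}\label{trap}
\limsup_{\eps\to0}\Prob\Big\{\max_{n\le T\eps^{-2}}r_n\ge z+\varrho\Big\}
\le\frac{s(z+\varrho')-s(z+)}{s(z+\varrho)-s(z+\varrho/2)} .
\end{equation}
The right side tends to zero with $\varrho'$. The same argument applies to the
left of $z$. This proves the theorem when $r_*$ is a trap.

Otherwise, let $J$ be the component of the complement of the traps and barriers
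that contains $r_*$. Exhaust $J$ by compact intervals $I_j$. By
Proposition~\ref{key} and Lemma~\ref{lem:weak}, the process stopped on leaving
$I_j$ converges to $X$ stopped at $\pa I_j$. Now let $j\to\infty$. If an end of
$J$ is a barrier or is infinite, the probability of leaving $I_j$ on that side
before time $T$ tends to zero. If it is a trap, then after leaving $I_j$ on
that side both processes stay near the trap until time $T$, with probability
tending to one. For $r_n$ this is \eqref{trap}. For $X$ it holds because
$|s(X)-s(z)|$ is a non-negative local martingale. Hence the stopped processes
approximate the unstopped ones uniformly on $[0,T]$, in probability, and the
theorem follows.
\end{proof}

\subsection{Plan of the rest of the paper}

Section~\ref{sec:nf} proves Proposition~\ref{outer} and constructs a slow
variable in each resonant strip. Section~\ref{sec:res} proves
Proposition~\ref{inner}. Section~\ref{sec:cons} proves Theorem~\ref{cons}, and
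does not use Section~\ref{sec:res}. The appendices treat the scale function and
the passage from \eqref{K} to weak convergence.

\section{The normal form}\label{sec:nf}

We put the observables, rather than the maps, in normal form. Let
\[
\cS f=\sum_{0<|k|\le N}\frac{f_k(r)}{1-e^{2\pi ikr}}\,e^{2\pi ik\theta}.
\]
For smooth $f$ this solves the homological equation
\begin{equation}\label{hom}
\cS f(\theta+r,r)-\cS f(\theta,r)=-f(\theta,r)+f_0(r)+O(\eps^\infty).
\end{equation}
Given $\phi(r)$, put $W=\phi'\,\cS\bar v$ and
\begin{equation}\label{Wplus}
W^+(\theta,r)=W(\theta+r,r)=\phi'(r)\sum_{0<|k|\le N}
\Big(-\frac12+\frac i2\cot\pi kr\Big)\bar v_k(r)e^{2\pi ik\theta}.
\end{equation}
Let $\Xi$ bound $\|\phi\|_{C^3}+\|W\|_{C^2}$ on an $O(\eps)$-neighbourhood of
the circle $r=r_n$. We have $W(x_{n+1})=W^+(\theta_{n+1}-r_{n+1},r_{n+1})$. So
Taylor's formula and \eqref{hom} give, for $\Psi_1=\phi+\eps W$,
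\begin{equation}\label{step}
\begin{aligned}
\Psi_1(x_{n+1})-\Psi_1(x_n)&=\eps\phi'(r_n)\tilde v_{\om_n}(x_n)+O(\eps^2\Xi),\\
\E_n\Psi_1(x_{n+1})-\Psi_1(x_n)&=\eps^2\beta_\phi(x_n)+O(\eps^{2+a}\Xi),
\end{aligned}
\end{equation}
where
\[
\beta_\phi=\phi'\bar w+\tfrac12\phi''(\Lambda+\bar v^2)
+(\bar u-\bar v)\,\pa_\theta W^++\bar v\,\pa_rW^+ .
\]

\begin{proof}[Proof of Proposition~\ref{outer}]
On $\{\dd\ge\Delta/4\}$ the divisors in $\cS$ are at least $c\Delta$. Hence
$\Xi\le C\Delta^{-C}$, and $|\pa_\theta^j\beta_\phi|\le C_j\Delta^{-C}$ for
every $j$. Integration by parts gives
\[
\int\beta_\phi\,d\theta=\phi'\!\int\bar w+\tfrac12\phi''\!\int(\Lambda+\bar v^2)
+\pa_r\!\int W^+\bar v-\int W^+D .
\]
Pair $k$ with $-k$ in \eqref{Wplus}. Up to $O(\eps^\infty)$, in $C^1$, we find
\[
\int W^+\bar v=-\tfrac12\phi'\!\int\bar v^2,\qquad
-\int W^+D=\phi'\Big(\tfrac12\int\bar vD
+\sum_{k=1}^N\operatorname{Im}(\bar v_kD_{-k})\cot\pi kr\Big).
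\]
Thus $\int\beta_\phi\,d\theta=\cA_N\phi+O(\eps^\infty)$. Take
$\Psi=\Psi_1+\eps^2\cS\beta_\phi$. By \eqref{hom} and \eqref{step}, its mean
increment is $\eps^2(\cA_N\phi+O(\eps^a\Delta^{-C}))$.
\end{proof}

Now fix $z=p/q\in\cR\cap I^+$. Put $R=y/\nu$ and $\lambda=[\Lambda]$. Define
the $1/q$-periodic potential $V$ and the pendulum energy $H$ by
\[
V'=-[\bar v],\qquad \max V=0,\qquad H(\theta,R)=\tfrac12R^2+V(\theta).
\]
Each $C^j$ norm of $V$ and $\lambda$ is bounded uniformly in $z$. Parseval's
identity gives
\begin{equation}\label{alpha}
\alpha(z)=-\frac2{\sigma^2(z)}\int_0^1V\,[D]\,d\theta .
\end{equation}

\begin{lem}\label{energy}
On $|y|\le2\Delta$ there is a function $h=H+O(N^C\Delta)$ such that
$h_n=h(x_n)$ satisfies
\begin{align*}
h_{n+1}-h_n&=\nu R_n\tilde v_{\om_n}(x_n)+O(N^C\eps),\\
\E_n(h_{n+1}-h_n)&=\eps\big(\beta(\theta_n)+O(N^C\Delta)\big).
\end{align*}
Here $\|\beta\|_{C^2}\lesssim1$ and
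\[
[\beta]=\tfrac12\lambda+V'\Gamma,
\]
where $\Gamma$ is $1/q$-periodic, has uniformly bounded $C^j$ norms, and
satisfies $\Gamma'=[D]$.
\end{lem}

\begin{proof}
Take $\phi=y^2/2$. The factor $\phi'=y$ cancels the poles of $\cS\bar v$ at
$z$. So $W$ is smooth on $|y|\le2\Delta$, and $\Xi\lesssim1$. Up to
$O(\eps^\infty)$, both $W(\cdot,z)$ and $W^+(\cdot,z)$ equal $V-\int V$. Put
$h=\Psi_1/\eps+\int V$. The two expansions follow from \eqref{step}, with
$\beta=\beta_\phi(\cdot,z)$ up to $O(\eps^\infty)$.

By \eqref{Wplus}, and again up to $O(\eps^\infty)$, we have
$\pa_rW^+=-\frac12\bar v+V_1+V_2$ at $r=z$, where
\[
V_1=\sum_{q\mid k,\ k\ne0}\frac{i\,\bar v_k'(z)}{2\pi k}e^{2\pi ik\theta},
\qquad
V_2=\frac i2\sum_{q\nmid k}\cot(\pi kz)\,\bar v_k(z)e^{2\pi ik\theta}.
\]
So we may take $\beta=\frac12\Lambda+V'(\bar u-\bar v)+(V_1+V_2)\bar v$. If
$q\mid k+k'$ and $q\nmid k$, then $\cot\pi k'z=-\cot\pi kz$. Hence the terms of
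$[V_2\bar v]$ cancel when $k$ and $k'$ are exchanged. This gives the formula
for $[\beta]$, with $\Gamma=[\bar u-\bar v]-V_1$. Finally
$V_1'=-[\pa_r\bar v]$, so $\Gamma'=[D]$.
\end{proof}

\section{Analysis of the martingale problem in a resonant strip}\label{sec:res}

In this section $x_n$ stands for $(\theta_n,R_n)$, and $\tau$ is the exit time
of Proposition~\ref{inner}. Put
\[
K=\Delta/\nu,\qquad \ang R=(1+R^2)^{1/2},\qquad \cL=R\,\pa_\theta-V'\pa_R .
\]
Let $\zeta$ be a smooth non-decreasing function, equal to $0$ on $(-\infty,1]$
and to $1$ on $[2,\infty)$. Our main object is the occupation measure
\[
\mu(f)=\eps\,\E\sum_{n<\tau}f(x_n).
\]
Until Lemma~\ref{time} is proved, we replace $\tau$ by $\min(\tau,n_0)$, so
that $\mu$ is finite. No estimate depends on $n_0$. For $\delta\in\{\gamma,1\}$
put
\[
\cM_\delta=\mu\big(\ang R^{2\delta-2}\big),\qquad
\cE_\delta=\Delta\cM_\delta+\nu .
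\]

\subsection{Averaging along the pendulum}

For functions of $(\theta,R)$, the average $[f]$ is taken at fixed $R$. Let
\[
\|f\|_{(e)}=\max_{i+j\le2}\ \sup_{|R|\le2K}\ang R^{j-e}\,
|\pa_\theta^i\pa_R^jf| .
\]

\begin{lem}\label{avg}
If $[f]=\cL F$, where $F$ is $1/q$-periodic in $\theta$, then
\[
\mu(f)\lesssim\big(\|f\|_{(2\delta-2)}+\|F\|_{(2\delta-3)}\big)\,\cE_\delta .
\]
\end{lem}

\begin{proof}
The function $f^*=\frac1q\sum_{j=0}^{q-1}jf(\theta+jz,R)$ satisfies
$f^*(\theta+z,R)-f^*(\theta,R)=f-[f]$. In one step $\theta$ changes by
$z+O(\Delta)$ and $R$ changes by $O(\nu)$. So the increment of $f^*$ is
\[
f-[f]+O\big(q\Delta\|f\|_{(2\delta-2)}\ang R^{2\delta-2}\big).
\]
Summing over $n<\tau$ gives
$\mu(f-[f])\lesssim\|f\|_{(2\delta-2)}\cE_\delta$. Only first derivatives of
$f$ were used.

Since $F$ is $1/q$-periodic, its mean increment is
\[
\nu\big(R\,\pa_\theta F+\bar v(\theta,z)\,\pa_RF\big)
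+O\big(\nu\Delta\|F\|_{(2\delta-3)}\ang R^{2\delta-2}\big).
\]
Sum over $n<\tau$ and multiply by $\nu$. By the first part, we may then replace
$\bar v\,\pa_RF$ by its average $-V'\pa_RF$. We obtain
$\mu(\cL F)\lesssim\|F\|_{(2\delta-3)}\cE_\delta$.
\end{proof}

For a function $G$ of one variable, let $\|G\|$ be the least constant such that
$|G^{(j)}(H)|\le\|G\|\ang H^{\delta-j}$ for $1\le j\le4$ and
$\min V-1\le H\le2K^2$. Let $\eta$ satisfy $N^C\Delta\ll\eta\le1$. The symbol
$\varsigma$ denotes either the constant $1$ or, provided that $G$ vanishes on
$(-\infty,\eta]$, the function $\sgn R$. In the second case, a step that begins
or ends in the support of $G(h)$ has $|R|\ge\sqrt\eta\gg\nu$, so it does not
change the sign of $R$.

Taylor's formula and Lemma~\ref{energy} show that the mean increment of
$\varsigma G(h)$ is
\[
\eps\varsigma\big(\beta G'(H)+\tfrac12\Lambda(\theta,z)R^2G''(H)\big)
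+O\big(\eps N^C\Delta\|G\|\ang R^{2\delta-2}\big).
\]
Applying Lemma~\ref{avg} with $F=0$, we obtain
\begin{equation}\label{ito}
\E\,\varsigma G(h)\Big|_0^\tau
=\mu\Big(\varsigma\big([\beta]G'(H)+\tfrac12\lambda R^2G''(H)\big)\Big)
+O(N^C\|G\|\cE_\delta).
\end{equation}

Each level $H>0$ consists of two rotating orbits $R=\pm P(\theta,H)$, where
$P=\sqrt{2(H-V)}$. Suppose that $f$ is $1/q$-periodic, vanishes on
$\{H\le\eta\}$, and has zero time average on each of these orbits. Then
$f=\cL F$, where on the orbits $R=\pm P$
\[
F=\pm\int_0^\theta f\big(\theta',\pm P(\theta',H)\big)
\frac{d\theta'}{P(\theta',H)} .
\]
This function is $1/q$-periodic, and
$\|F\|_{(2\delta-3)}\le C\eta^{-C}\|f\|_{(2\delta-2)}$. Hence
\begin{equation}\label{rot}
\mu(f)\lesssim\eta^{-C}\|f\|_{(2\delta-2)}\cE_\delta .
\end{equation}

Define, for $H>0$,
\[
\Pi(H)=\int_0^1\frac{d\theta}P,\qquad A(H)=\int_0^1\lambda P\,d\theta,\qquad
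B(H)=\int_0^1[D]P\,d\theta .
\]
Then $A'=\int\lambda/P$. Since $\pa_\theta P=-V'/P$, we also have
$\int V'\Gamma/P=B$. So the time average of
$[\beta]G'+\frac12\lambda R^2G''$, on either of the two orbits, is
\[
\cB G=\frac{(AG')'+2BG'}{2\Pi}
=\frac{\Theta}{2\Pi}\Big(\frac{AG'}\Theta\Big)',
\qquad \Theta(H)=\exp\Big(-\int_0^H\frac{2B}A\Big).
\]
By \eqref{ito} and \eqref{rot}, if $G$ vanishes on $(-\infty,\eta]$, then
\begin{equation}\label{itorot}
\E\,\varsigma G(h)\Big|_0^\tau=\mu\big(\varsigma\,\cB G(H)\big)
+O(N^C\eta^{-C}\|G\|\cE_\delta).
\end{equation}

We need bounds on these coefficients. Uniformly in $z$,
\begin{equation}\label{AB}
A\ge c\int_0^1P\,d\theta\ge c\sqrt H,\qquad |B|\le CA .
\end{equation}
For large $q$ this holds because $\lambda\ge c$. Finitely many $z$ remain. For
them, note that $P$ is comparable to $\sqrt H+\sqrt{-V}$. Either $V\equiv0$, or
$\int\lambda\sqrt{-V}>0$ because [A2] gives $\lambda>0$ at a minimum of $V$.
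This proves \eqref{AB}.

For $H\ge1$, the functions $\sqrt H\,\Pi$, $A/\sqrt H$ and $\sqrt H\,B$ are
smooth functions of $1/H$ with uniform bounds; for $B$ we use $\int[D]=0$.
Expanding $P$ and using \eqref{alpha} gives $2B/A=\alpha(z)/(2H)+O(H^{-2})$.
Therefore
\begin{equation}\label{asym}
\Theta\asymp\ang H^{\gamma-1/2}\quad(H>0),\qquad
\frac\Theta A=c_*H^{\gamma-1}\big(1+O(1/H)\big)\quad(H\ge1),
\end{equation}
with $c_*\asymp1$, and these expansions may be differentiated. For
$\eta\le H\le1$, each derivative of $\Pi,A,B,\Theta$ is $O(\eta^{-C})$.

\subsection{The time spent in the strip}

\begin{lem}\label{time}
For $\delta\in\{\gamma,1\}$ we have $\cM_\delta\lesssim K^{2\delta}$.
\end{lem}

\begin{proof}
Let $G$ vanish on $(-\infty,1]$ and solve $\cB G=\zeta(H)H^{\delta-1}$, that is,
\[
G'(H)=\frac{\Theta(H)}{A(H)}\int_1^H
\frac{2\Pi(x)\zeta(x)x^{\delta-1}}{\Theta(x)}\,dx .
\]
The integrand is $O(x^{\delta-\gamma-1})$, and $\delta\ge\gamma$. So
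$\|G\|\le C\log K\lesssim1$. Formula \eqref{itorot} with $\eta=1$ gives
\begin{equation}\label{high}
\mu\big(\zeta(H)H^{\delta-1}\big)\lesssim K^{2\delta}+\cE_\delta .
\end{equation}

For the region $H\le2$, we choose a smooth $1/q$-periodic function $\Gamma_1$
and a constant $C_1>0$, with bounds uniform in $z$, such that
\begin{equation}\label{G1}
\tfrac12\lambda-V'\Gamma_1\ge c,\qquad
[D]+\Gamma_1'+\tfrac12C_1\lambda\ge0 .
\end{equation}
For large $q$ take $\Gamma_1=0$. For each of the other resonances, [A2] says
that the compact set $Z=\{\lambda=0\}$ is covered by finitely many components
of $\{V'\ne0\}$. On each of these arcs take an affine function with slope
$\|D\|_\infty+1$ and with sign opposite to that of $V'$. Multiply it by a
non-negative cutoff supported in the arc and equal to $1$ near $Z$. Let
$\Gamma_1$ be the sum. Then $V'\Gamma_1\le0$ everywhere. On $Z$ we have
$V'\Gamma_1<0$ and $[D]+\Gamma_1'\ge1$. So \eqref{G1} holds for large $C_1$.

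Now let $G(H)=e^{C_1H}(1-\zeta(H-1))$ and $F=R(\Gamma+\Gamma_1)G'(H)$. Both
vanish for $H\ge3$. For $H\le2$,
\[
[\beta]G'+\tfrac12\lambda R^2G''+\cL F
=G'\Big(\tfrac12\lambda-V'\Gamma_1
+R^2\big([D]+\Gamma_1'+\tfrac12C_1\lambda\big)\Big)\ge c .
\]
By \eqref{ito} and Lemma~\ref{avg},
\[
\mu(H\le2)\lesssim1+\mu(2\le H\le3)+\cE_\delta .
\]
Together with \eqref{high}, this gives
$\cM_\delta\lesssim K^{2\delta}+\Delta\cM_\delta$. The last term can be
absorbed, because $N^C\Delta\to0$.
\end{proof}

Let $n_0\to\infty$. The case $\delta=1$ reads
$\eps\E\tau\lesssim\Delta^2/\eps$, which is the first claim of
Proposition~\ref{inner}. From now on $\tau$ is not truncated.

\subsection{Regularity of the occupation measure}

The measure $\mu$ may be purely atomic. We show that, after a slight smoothing,
it has a square integrable gradient in the pendulum region. The first step is a
Gaussian description of a block of about $1/\nu$ iterates.

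Let $\varphi^t$ be the flow of $\cL$. It preserves area, and its derivatives
are bounded for bounded $t$. On each component of $\{\lambda=0\}$ the force
$V'$ has a fixed sign and is bounded away from zero. Since $R$ is bounded on
$\{H\le4\}$, there is $t_0\ge1$, independent of $z$, such that every orbit in
$\{H\le4\}$ meets $\{\lambda>0\}$ within time $t_0$. Let $L$ be the least
multiple of $q$ with $L\nu\ge t_0$, and put $t=L\nu\in[t_0,t_0+1]$.

\begin{lem}\label{block}
Suppose that $x_n=x\in\{H\le4\}$. Given $\cF_n$, outside an event of
probability $O(\eps^\infty)$,
\[
x_{n+L}=\varphi^t(x)+\sum_{j<L}\xi_j+O(N^C\nu).
\]
The vectors $\xi_j$ are conditionally independent, centred, and of size
$O(\nu)$. Their sum has covariance $\nu\Sigma(x)$, where $\Sigma$ has uniformly
bounded derivatives and $\Sigma\ge2c_0\,\mathrm{Id}$ for a constant $c_0>0$.
\end{lem}

\begin{proof}
Take $n=0$, and let $\hat x_j=(\hat\theta_j,R_j)$ with
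$\hat\theta_j=\theta_j-jz$. Then $\hat x_L=x_L$, and $R_j$ is bounded for
$j\le L$. By \eqref{model},
\[
\hat x_{j+1}=\varphi^\nu(\hat x_j)
+\nu\big(0,\ v_{\om_j}(\hat\theta_j+jz,z)+V'(\hat\theta_j)\big)+O(\nu^2).
\]
Put $Y_j=\varphi^{t-j\nu}(\hat x_j)$ and $J_j=\pa_R\varphi^{t-j\nu}$. Then
\[
Y_{j+1}-Y_j=\nu J_j(\hat x_j)\Big(\tilde v_{\om_j}(\hat\theta_j+jz,z)
+\bar v(\hat\theta_j+jz,z)-[\bar v](\hat\theta_j)\Big)+O(\nu^2).
\]
The terms $\bar v-[\bar v]$ would cancel over $q$ consecutive steps if
$\hat x_j$ and $J_j$ were frozen. So they contribute $O(q\nu)$ to any partial
sum. The terms with $\tilde v$ form a martingale with increments $O(\nu)$. By
Azuma's inequality, outside an event of probability $O(e^{-cN^2})$,
\[
|\hat x_j-\varphi^{j\nu}x|\le CN\sqrt\nu\qquad(j\le L).
\]

Let $\xi_j$ be the $j$-th martingale term with $\hat x_j$ replaced by
$\varphi^{j\nu}x$. It depends only on $x$ and $\om_j$. The replacement changes
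the sum by another martingale. Its increments are $O(N\nu^{3/2})$ as long as
the last bound holds. By Azuma's inequality again, the change is $O(N^2\nu)$
outside an event of probability $O(e^{-cN^2})$. This proves the expansion.

The covariance is a sum of $L$ smooth terms of size $O(\nu^2)$, so $\Sigma$ has
bounded derivatives. Let $\theta(t')$ be the angle of $\varphi^{t'}x$, and let
$J(t')=(\pa_R\varphi^{t-t'})(\varphi^{t'}x)$. Grouping $q$ consecutive terms
gives, for a unit vector $e$,
\[
e\cdot\Sigma(x)e=\int_0^t\lambda(\theta(t'))\,\big(e\cdot J(t')\big)^2dt'
+O(q\nu).
\]
The function $\chi=e\cdot J$ solves $\ddot\chi=-V''(\theta(t'))\chi$, with
$(\chi,\dot\chi)(t)=(e_2,-e_1)$. So it does not vanish on any interval, and the
integral is positive by the choice of $t_0$. The lower bound is uniform by
compactness. Indeed, for large $q$ we have $\lambda\ge c$, and $V$ ranges in a
precompact subset of $C^2$.
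\end{proof}

\begin{lem}\label{reg}
If $\Phi$ is smooth and supported in $\{H\le1/2\}$, then
\[
\mu(\pa_R\Phi)\lesssim\mu(H\le3)\,
\big(\|\Phi\|_{L^2}+\sqrt\nu\,\|\Phi\|_{C^2}\big).
\]
\end{lem}

\begin{proof}
\emph{Step 1: reduction to one passage.} A \emph{passage} begins when $h\le1$
and ends at the next time when $h\ge2$. Every time with $H\le1/2$ belongs to a
passage, and $H\le3$ throughout a passage. Condition on the past at the start
of a passage, call that time $0$, and let $\tau^\circ$ be its end. Put
\[
\mu^\circ(f)=\eps\,\E\sum_{n<\tau^\circ}f(x_n),\qquad \ms=\mu^\circ(1).
\]
By Lemma~\ref{time}, $\ms$ is finite. It suffices to prove the estimate with
$\mu^\circ$ and $\ms$ in place of $\mu$ and $\mu(H\le3)$, and then to sum over
the passages.

During a passage $\zeta(h)$ goes from $0$ to $1$, and its mean increments are
$\lesssim\eps$. Hence $1\lesssim\ms$. Shifting the summation index by $L$ gives
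\begin{equation}\label{shift}
\Big|\mu^\circ(f)-\eps\,\E\sum_{n<\tau^\circ}\E_nf(x_{n+L})\Big|
\le2\eps L\|f\|_\infty\le C\nu\|f\|_\infty .
\end{equation}

\emph{Step 2: the Gaussian kernel.} Extend $\Sigma$ from $\{H\le3\}$ to the
whole cylinder, keeping its bounds. Let $\cG$ be convolution with the centred
Gaussian of covariance $c_0\nu\,\mathrm{Id}$, and let $\cG^{1/2}$ correspond to
half this covariance. Let $Q'$ be the Markov operator
\[
Q'f(x)=\E f\big(\varphi^tx+\sqrt\nu\,S(x)\mathsf Z\big),\qquad
S=(\Sigma-c_0\mathrm{Id})^{1/2},
\]
where $\mathsf Z$ is a standard Gaussian vector. Then $Q=Q'\cG$ is the Gaussian
kernel with mean $\varphi^tx$ and covariance $\nu\Sigma(x)$.

We claim that
\begin{equation}\label{norm}
\|Q'\|_{L^2\to L^2}\le1+C\nu .
\end{equation}
Let $\mathsf n(\cdot\,;S^2)$ be the centred Gaussian density with covariance
$S^2$. Since $\varphi^t$ preserves area, the integral of the kernel $Q'(x,x')$
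over $x$ equals
\[
\int_{\R^2}\mathsf n\big(e;\,S^2(\varphi^{-t}(x'+\sqrt\nu\,e))\big)\,de .
\]
Expand in $\sqrt\nu$. The first order term is odd in $e$, so the integral is
$1+O(\nu)$. Since $(Q'f)^2\le Q'(f^2)$, this gives \eqref{norm}.

Define the densities $\rho$ and $\rho_1$ by
\[
\int f\rho=\mu^\circ(Qf),\qquad \rho_1=\cG^{1/2}\rho .
\]
Both have mass $\ms$. Below, $\|\cdot\|$ is the $L^2$ norm.

\emph{Step 3: comparison of the two kernels.} Put $F=Q\rho=Q'\cG^{1/2}\rho_1$
and
\[
U(x)=\nu^{-1}\int_{|x'-\varphi^{2t}x|\le CN\sqrt\nu}|\nabla\rho_1(x')|\,dx' .
\]
Differentiate $F$ by the chain rule. In each term let one derivative fall on
$\rho_1$ and the others on the kernel of $\cG^{1/2}$. Gaussian tails beyond
$N\sqrt\nu$ are $O(\eps^\infty)$. Hence, within distance $O(N\sqrt\nu)$ of
$\varphi^tx$,
\[
|\nabla^jF|\le C\nu^{-(j-1)/2}U(x)+O(\eps^\infty)\,\ms,\qquad j=1,2,3 .
\]
Globally we have $\|F\|_{C^3}\le C\nu^{-C}\ms$.

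Apply Lemma~\ref{block}. Dropping its remainder costs $O(N^C\nu)$ times the
bound for $\nabla F$. Next replace the $\xi_j$, one at a time, by Gaussian
vectors with the same covariances. Each replacement costs $O(\nu^3)$ times the
bound for $\nabla^3F$, and there are $O(1/\nu)$ of them. All the intermediate
sums are $O(N\sqrt\nu)$ outside an event of probability $O(\eps^\infty)$. We
obtain
\begin{equation}\label{lind}
\E_nF(x_{n+L})-QF(x_n)\lesssim\nu\,U(x_n)+O(\eps^\infty)\,\ms .
\end{equation}

The kernel $Q(x,\cdot)$ gives mass at least $c$ to the ball of radius
$\sqrt\nu$ about $\varphi^tx$. Therefore
\[
\mu^\circ\{x:|\varphi^{2t}x-x'|\le CN\sqrt\nu\}
\le C\int_{|x''-\varphi^{-t}x'|\le C'N\sqrt\nu}\rho(x'')\,dx'' .
\]
After division by $\nu$, the right side has $L^2$ norm $O(N^2\|\rho\|)$ as a
function of $x'$. By Fubini's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{U}
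\mu^\circ(U)\lesssim\|\rho\|\,\|\nabla\rho_1\| .
\end{equation}

\emph{Step 4: the energy estimate.} By the definition of $\rho$ and by
\eqref{norm},
\[
\mu^\circ(F)=\|\rho\|^2,\qquad
\mu^\circ(QF)=\int\rho\,Q'\cG\rho
\le\tfrac12\|\rho\|^2+\tfrac12\|\cG\rho\|^2+C\nu\|\rho\|^2 .
\]
Also $\|F\|_\infty\le\|\cG\rho\|_\infty$. So \eqref{shift}, \eqref{lind} and
\eqref{U} give
\begin{equation}\label{en}
\nu^{-1}\big(\|\rho\|^2-\|\cG\rho\|^2\big)\lesssim
\|\rho\|^2+\|\rho\|\,\|\nabla\rho_1\|+\|\cG\rho\|_\infty+\ms^2 .
\end{equation}

Let $\hat\rho$ be the Fourier transform of $\rho$ on the cylinder, so that
$|\hat\rho|\le\ms$. Put
\[
\mathcal I=\int\min(|\mathbf k|^2,\nu^{-1})\,|\hat\rho(\mathbf k)|^2\,d\mathbf k .
\]
The left side of \eqref{en} is at least $c\,\mathcal I$, and
$\|\nabla\rho_1\|^2\le C\mathcal I$. Splitting the frequencies at
$|\mathbf k|=1$ and using the Cauchy--Schwarz inequality gives
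\[
\|\cG\rho\|_\infty\le C\ms+C\sqrt{\mathcal I\log(1/\nu)} .
\]
Splitting them at $|\mathbf k|=k_0$ gives Nash's inequality
\[
\|\rho\|^2\le C\big(k_0^2\ms^2+k_0^{-2}\mathcal I\big),\qquad
1\le k_0\le\nu^{-1/2}.
\]
Take for $k_0$ a large fixed power of $N$. Then all the terms with $\mathcal I$
on the right of \eqref{en} can be absorbed. Since $1\lesssim\ms$, we get
$\mathcal I\lesssim\ms^2$, and hence $\|\nabla\rho_1\|\lesssim\ms$.

\emph{Step 5: conclusion.} By \eqref{shift} and Lemma~\ref{block},
\[
\mu^\circ(f)-\mu^\circ(f\circ\varphi^t)\lesssim\sqrt\nu\,\ms\|f\|_{C^1}.
\]
By the definition of $\rho_1$, the same bound holds for
$\int f\rho_1-\mu^\circ(f\circ\varphi^t)$. Take $f=\pa_R\Phi$ and integrate by
parts:
\[
\Big|\int\rho_1\,\pa_R\Phi\Big|\le\|\nabla\rho_1\|\,\|\Phi\|
\lesssim\ms\|\Phi\| .\qedhere
\]
\end{proof}

\subsection{The side of exit}

We now prove the second claim of Proposition~\ref{inner}. Take $\delta=\gamma$.
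By Lemma~\ref{time},
\[
\cE_\gamma\lesssim\Delta K^{2\gamma},\qquad \mu(H\le3)\lesssim K^{2\gamma}.
\]
Let $\eta$ be a small positive power of $\Delta$, to be fixed below. Define $G$
by
\[
G=0\ \text{ on }(-\infty,\eta],\qquad G'=\zeta(H/\eta)\,\Theta/A .
\]
Then $\|G\|\le C\eta^{-C}$ and
\[
\cB G=\frac{\psi(H)}{\Pi(H)},\qquad
\psi(H)=\frac{\Theta(H)\,\zeta'(H/\eta)}{2\eta}.
\]
The function $\psi$ is supported in $[\eta,2\eta]$, and $\int\psi\le C$. The
time average of $R$ on a rotating orbit is $\sgn(R)/\Pi$. So \eqref{itorot} and
\eqref{rot} give
\begin{equation}\label{current}
\E\,\sgn(R)G(h)\Big|_0^\tau=\mu\big(R\,\psi(H)\big)
+O(N^C\eta^{-C}\Delta K^{2\gamma}).
\end{equation}
The first term on the right is the net angular current just above the
separatrix. We compare it with the current just below, where orbits do not go
around the cylinder.

Let $\vartheta(\theta)$ be the $1/q$-periodic sawtooth function of slope one
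whose jumps are at the points $\theta_*+j/q$, where $V(\theta_*)=0$. On the
support of $\psi(H+3\eta)$ we have $V\le-\eta$. So
$\vartheta\,\psi(H+3\eta)$ is smooth, with $C^2$ norm $O(\eta^{-C})$, and
\[
R\,\psi(H+3\eta)=\cL\big(\vartheta\,\psi(H+3\eta)\big).
\]
By Lemma~\ref{avg},
\[
\mu\big(R\,\psi(H+3\eta)\big)\lesssim\eta^{-C}\Delta K^{2\gamma}.
\]
The difference between the two currents is a derivative:
\[
R\,\psi(H)-R\,\psi(H+3\eta)=\pa_R\Phi,\qquad
\Phi=\int_{-\infty}^H\big(\psi(x)-\psi(x+3\eta)\big)\,dx .
\]
The function $\Phi$ is bounded and supported in $\{|H|\le2\eta\}$. Whatever the
shape of $V$, this set meets each vertical line in a set of length
$O(\sqrt\eta)$. Thus $\|\Phi\|_{L^2}\le C\eta^{1/4}$, and Lemma~\ref{reg} gives
\[
\mu(\pa_R\Phi)\lesssim K^{2\gamma}\big(\eta^{1/4}+\sqrt\nu\,\eta^{-C}\big).
\]
Recall that $\sqrt\nu\le\Delta$. Choose $\eta$ so that
$\eta^{-C}\Delta=\Delta^{1/2}$, where $C\ge1$ is the largest exponent that has
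occurred. Then \eqref{current} becomes
\[
\E\,\sgn(R)G(h)\Big|_0^\tau\lesssim\Delta^cK^{2\gamma}.
\]

By \eqref{AB} and \eqref{asym}, $G(h)=c_{**}|R|^{2\gamma}+O(1)$ with
$c_{**}\asymp1$. Also $|R_\tau|=K+O(\nu)$. Divide by $c_{**}K^{2\gamma}$, and
note that $K^{-2\gamma}\le\Delta$ for small $\kappa$. This completes the proof
of Proposition~\ref{inner}, and hence of Theorem~\ref{main}.\qed

\section{The area-preserving case}\label{sec:cons}

We prove Theorem~\ref{cons}. Area preservation gives $D=0$. So $b_N=b_0$, and
the functions in $\cD(I)$ are smooth. By approximation in total variation, we
may assume that $x_0$ has a compactly supported density bounded by a constant
$M$. The density of every $x_n$ is then bounded by $M$.

By Lemma~\ref{lem:weak}, it suffices to prove \eqref{K} for
$\phi\in C_c^\infty(\R)$, with $g=\frac12\sigma^2\phi''+b_0\phi'$, and for all
stopping times $\tau\le\tau'\le T\eps^{-2}$. Let $\rho_n$ be the density of
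$x_n$ on the event $\{\tau\le n<\tau'\}$, and put
$\ang f_\rho=\eps^2\sum_n\int f\rho_n$.

Define $\phi_\eps$ by $\phi_\eps'=\zeta(\dd/\Delta)\phi'$ and
$\phi_\eps(-\infty)=0$, and let $\psi=\phi_\eps'-\phi'$. The function $\psi$ is
bounded and supported on a set of measure $\lesssim\Delta$. So
$\phi_\eps\to\phi$ uniformly, and $\ang{|\psi|}_\rho\to0$. Since $\phi_\eps$ is
locally constant on $\{\dd<\Delta\}$, Proposition~\ref{outer} applies to it at
every step. It remains only to show that
\begin{equation}\label{goal}
\ang{\sigma^2\psi'}_\rho\to0 .
\end{equation}

Let $\check\rho_n=\E(\rho_n\circ f_\om^{-1})$. This is the density of $x_{n+1}$
on $\{\tau\le n<\tau'\}$. By area preservation,
\[
\E\|\rho_n\circ f_\om^{-1}-\check\rho_n\|^2=\|\rho_n\|^2-\|\check\rho_n\|^2 .
\]
Let $\iota_n$ be the density of $x_n$ on $\{\tau=n\}$. Then
$\rho_{n+1}\le\check\rho_n+\iota_{n+1}\le M$, so
\[
\|\rho_{n+1}\|^2\le\|\check\rho_n\|^2+2M\,\Prob\{\tau=n+1\}.
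\]
Summing over $n$, we find
\begin{equation}\label{diss}
\sum_n\E\|\rho_n\circ f_\om^{-1}-\check\rho_n\|^2\le2M .
\end{equation}

We test this against $F_\om(\theta,r)=\psi(r)\tilde v_\om(\theta-r,r)$. If
$\om'$ is an independent copy of $\om$, Taylor's formula gives
\begin{align*}
\E\int(\rho_n\circ f_\om^{-1}-\check\rho_n)F_\om
&=\int\rho_n\,\E\big(F_\om\circ f_\om-F_\om\circ f_{\om'}\big)\\
&=\eps\int\rho_n\big(\Lambda\psi'+O(|\psi|)+O(\eps^a\Delta^{-C})\big).
\end{align*}
Multiply by $\eps$ and sum over the at most $T\eps^{-2}$ values of $n$. By
\eqref{diss} and the Cauchy--Schwarz inequality, the left side is
$O(\|\psi\|_{L^2})$. Hence $\ang{\Lambda\psi'}_\rho\to0$.

Finally, write $\psi'=\psi_1+\psi_2$, where
\[
\psi_1=\big(\zeta(\dd/\Delta)\big)'\phi',\qquad
\psi_2=\big(\zeta(\dd/\Delta)-1\big)\phi'' .
\]
The function $\psi_2$ is bounded and supported on a set of measure
$\lesssim\Delta$, so $\ang{|\psi_2|}_\rho\to0$. The function
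$f=(\Lambda-\sigma^2)\psi_1$ has zero average in $\theta$ and is supported in
$\{\dd\ge\Delta\}$. By \eqref{hom}, the increment of $\cS f$ in one step is
$-f+O(\eps\Delta^{-C})$. Summing gives $\ang f_\rho\to0$. This proves
\eqref{goal}, and hence Theorem~\ref{cons}.\qed

\appendix
\section{The scale function and the speed measure}\label{app:scale}

\begin{lem}\label{lem:scale}
\begin{enumerate}
\item On a compact interval without traps or barriers, $s'$ and $1/s'$ are
integrable, and $(s_N')^{\pm1}\to(s')^{\pm1}$ in $L^1$.
\item Let $z$ be rational. For small $t>0$, the integrals of $s'$ and $1/s'$
over $[z+t,z+2t]$ are comparable to $t^{1-\alpha(z)}$ and $t^{1+\alpha(z)}$,
respectively. The same holds to the left of $z$.
\item Barriers and $\pm\infty$ are inaccessible. A trap is accessible, lies at
finite distance in the scale $s$, and has infinite speed measure on each side.
\end{enumerate}
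\end{lem}

\begin{proof}
The exponential factor in \eqref{scale} is continuous and positive, and its
truncations converge locally uniformly. Put $a_k=\sup|\alpha_k|$ and
$\delta=\sum_{k>k_0}a_k$. The factors with $k>k_0$, any subproduct of them, and
the reciprocals of these, are bounded by
$E=\prod_{k>k_0}|\sin\pi kr|^{-a_k}$. If $p'\delta\le\frac12$, the inequality
between arithmetic and geometric means gives
\begin{equation}\label{tail}
E^{p'}\le\sum_{k>k_0}\frac{a_k}\delta\,|\sin\pi kr|^{-1/2}.
\end{equation}
(If $\delta=0$, then $E=1$.)

For (1), choose $p>1$ with $p\sup|\alpha(z)|<1$ on the interval, and let $p'$
be the conjugate exponent. The product over $k\le k_0$ has finitely many power
singularities, whose exponents are within $\delta$ of the numbers $-\alpha(z)$.
For large $k_0$, this product and its reciprocal lie in $L^p$. By \eqref{tail},
$E\in L^{p'}$. The claim follows by dominated convergence.

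For (2), let $q$ be the denominator of $z$, and take
$k_0=\lfloor1/(4qt)\rfloor$. On $[z+t,z+2t]$ and for $k\le k_0$, we have
$|\sin\pi kr|\asymp kt$ if $q\mid k$, and $|\sin\pi kr|\ge1/q$ otherwise. So
the product over $k\le k_0$ is comparable to $t^{-\alpha(z)}$. By \eqref{tail}
with $p'=1$, the averages over this interval of the remaining product and of
its reciprocal are bounded above. By the Cauchy--Schwarz inequality, they are
also bounded below.

The statements in (3) about barriers and traps follow by summing (2) over
dyadic $t$ and applying Feller's test. The averages of $\log s'$ over
consecutive unit intervals differ by a bounded amount. So Jensen's inequality
gives $m([n,n+1])\,(s(n+2)-s(n+1))\ge c$. Feller's test then excludes
$+\infty$, and $-\infty$ is treated in the same way.
\end{proof}

\section{A sufficient condition for weak convergence}

We use two standard results. The first is Aldous's criterion \cite{Al}. A
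family of bounded processes is tight in the Skorokhod space if its increments
between bounded stopping times at most $\delta$ apart tend to zero in
probability, as $\eps\to0$ and then $\delta\to0$. The second is that the
martingale problem for a core of the generator of a Feller process has a unique
solution for each initial law \cite[Theorem 4.4.1]{EK}.

\begin{lem}\label{lem:weak}
Let $I$ be a compact interval without traps or barriers. Suppose that
\eqref{K} holds, with the uniformity stated there, for all $\phi\in\cD(I)$ and
$T>0$. Suppose that $r_0\in I$ converges in law. Then
$r_{\lfloor t/\eps^2\rfloor}$, stopped on leaving $I$, converges weakly to $X$
stopped at $\pa I$.
\end{lem}

\begin{proof}
We may multiply the random variable in \eqref{K} by the indicator of an event
in $\cF_\tau$, by setting $\tau'=\tau$ off that event. Integrating over level
sets, we may also multiply it by any uniformly bounded $\cF_\tau$-measurable
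weight.

Take $\phi$ as in \eqref{domain} with $g=1$. The quantity
\[
\phi(r')-\phi(r)-M(r)\big(s(r')-s(r)\big)=\int_r^{r'}\big(M(x)-M(r)\big)\,ds(x)
\]
is non-negative, and is bounded away from zero when $|r'-r|$ is. Evaluate it at
$r=r_\tau$ and $r'=r_{\tau'}$, where $\tau'\le\tau+\delta\eps^{-2}$. By
\eqref{K} for $\phi$, and for $s$ with the weight $M(r_\tau)$, its expectation
is at most $\delta+o(1)$. Aldous's criterion gives tightness. The jumps are
$O(\eps)$, so every limit $Y$ is continuous.

Now let $\phi\in\cD(I)$ be such that $g$ vanishes on $\pa I$. The weighted form
of \eqref{K} shows that $\phi(Y_t)-\int_0^tg(Y_{t'})\,dt'$ is a martingale. The
generator of $X$ absorbed at $\pa I$ is $\frac d{dm}\frac d{ds}$, acting on the
functions \eqref{domain} with $g$ continuous and zero on $\pa I$; see
\cite{IM}. Those with smooth $g$ form a core. Hence $Y$ has the law of the
stopped diffusion.
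\end{proof}

\begin{thebibliography}{GKMR}
\bibitem[Al]{Al} D. Aldous, \emph{Stopping times and tightness}, Ann. Probab. 6
(1978), 335--340.
\bibitem[Ar]{Ar} V. I. Arnold, \emph{Instability of dynamical systems with
several degrees of freedom}, Soviet Math. Dokl. 5 (1964), 581--585.
\bibitem[BR]{BR} F. Barret, M.-K. von Renesse, \emph{Averaging principle for
diffusion processes via Dirichlet forms}, arXiv:1307.4248.
\bibitem[CGK]{CGK} O. Castej\'on, M. Guardia, V. Kaloshin, \emph{Random
iteration of cylinder maps and diffusive behavior away from resonances},
arXiv:1705.09571.
\bibitem[CK]{CK} O. Castej\'on, V. Kaloshin, \emph{Random iteration of maps on
a cylinder and diffusive behavior}, arXiv:1501.03319.
\bibitem[Ch]{Ch} B. V. Chirikov, \emph{A universal instability of
many-dimensional oscillator systems}, Phys. Rep. 52 (1979), 263--379.
\bibitem[EK]{EK} S. Ethier, T. Kurtz, \emph{Markov Processes: Characterization
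and Convergence}, Wiley, 1986.
\bibitem[FW]{FW} M. Freidlin, A. Wentzell, \emph{Random Perturbations of
Dynamical Systems}, 3rd ed., Springer, 2012.
\bibitem[GKMR]{GKMR} M. Guardia, V. Kaloshin, P. Mart\'in, P. Roldan,
\emph{Stochastic behavior along mean motion resonances in the restricted planar
3-body problem}, arXiv:2603.19894.
\bibitem[IM]{IM} K. It\^o, H. P. McKean, \emph{Diffusion Processes and Their
Sample Paths}, Springer, 1965.
\bibitem[KZZ]{KZZ} V. Kaloshin, J. Zhang, K. Zhang, \emph{Normally hyperbolic
invariant laminations and diffusive behaviour for the generalized Arnold
example away from resonances}, arXiv:1511.04835.
\bibitem[Ku]{Ku} H. J. Kushner, \emph{Approximation and Weak Convergence
Methods for Random Processes}, MIT Press, 1984.
\bibitem[MS]{MS} J.-P. Marco, D. Sauzin, \emph{Wandering domains and random
walks in Gevrey near-integrable systems}, Ergodic Theory Dynam. Systems 24
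(2004), 1619--1666.
\bibitem[Na]{Na} J. Nash, \emph{Continuity of solutions of parabolic and
elliptic equations}, Amer. J. Math. 80 (1958), 931--954.
\bibitem[PP]{PP} A. Pilipenko, Y. Prykhodko, \emph{A limit theorem for singular
stochastic differential equations}, Mod. Stoch. Theory Appl. 3 (2016),
223--235.
\bibitem[Ya]{Ya} S. Yan, \emph{Fast-oscillating random perturbations of
Hamiltonian systems}, arXiv:2307.14597.
\end{thebibliography}

\end{document}
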